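\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defi}{\textbf{Definition}}
\newtheorem{theo}{\textbf{Theorem}}
\newtheorem{lem}{\textbf{Lemma}}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{remk}{Remark}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\begin{document}
\title{Fundamental Limits of Cache-Aided Linear Computation\\ with Many Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ sources, each holding its own file over a finite field and a cache of size $M$ files that may store any function of all the files. After the caches are filled, a receiver asks for an arbitrary linear combination of the files, and the sources answer over separate links. The objective is to minimize the worst-case total download. Cai, Zhang, Guo and Yeung recently characterized this rate within a factor of 4. We close the multiplicative gap for systems with many sources and small caches. Over every finite field, and allowing arbitrary nonlinear codes, we show that the optimal rate as $N\to\infty$ is $1/M+O(\sqrt{M})$. For linear codes we determine the limit exactly, for every $M>0$: it is the piecewise linear curve through the points $(1/t,t)$, $t=1,2,\ldots$

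Our contribution is the converse. We convert a computation code into a storage system in which every file, but not necessarily any cache, can be repaired with small bandwidth. For general codes, we place independent copies of the nodes on a torus, impose the storage constraints on them in successive layers, and bound the entropy that survives in the files and in the caches. For linear codes, we obtain the exact bound from the splitting of a vector bundle built from the parity checks.
\end{abstract}

\section{Introduction}\label{sec:intro}

In many sensing and storage systems, data is generated at a large number of nodes, while a user needs only a weighted sum of it. The sum has the size of one file, yet without preparation the user must download a file from every node. If the nodes have spare memory, they can exchange and cache information in advance. The difficulty is that the weights are not known at that time.

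Caching before the demands are known has been studied extensively. Coding was shown in \cite{mn} to reduce the load of a shared link, and the resulting tradeoff was characterized within a factor of about 2 in \cite{yma}. Similar gains arise in device-to-device networks \cite{jcm}, in distributed computing \cite{lmya}, and in the retrieval of linear functions from a central server \cite{wsjtc}. The bandwidth needed to evaluate linear functions of Reed--Solomon coded data was studied in \cite{sw}. More recently, Cai, Zhang, Guo and Yeung \cite{czgy} formulated the problem in which the files and the caches are both located at $N$ distributed sources. They showed that a download of $t$ files is achievable with caches of size $M=1/t-1/N$, and they proved a lower bound within a factor of 4 of this tradeoff. When $1/N\ll M\ll1$, their two bounds behave as $1/M$ and $1/(4M)$, so the leading constant of the optimal rate was left open.

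In this paper, we show that this constant is 1. More precisely, as $N\to\infty$, no code over any finite field improves on the rate of \cite{czgy} by more than an additive $O(\sqrt M)$, and no linear code improves on it at all.

Our converse is related to exact repair in distributed storage \cite{dimakis}. The repair tradeoff with parameters $(n,k,d)=(k+1,k,k)$ was determined for linear codes in \cite{pk,emt,duursma}, and very recently for all codes by Tian \cite{tian}. These are the closest earlier converse results. They concern systems in which the entire content of a node is repaired. In our problem only the files can be repaired, and a source can superimpose cached symbols on symbols of its own file. Removing this difficulty by giving the caches to the receiver loses a full file in the rate (see Remark~\ref{rem:receiver}), so we have to keep track of the caches separately.

We prove the converse for general codes in four steps. First, we show that the answers to neighboring demands form a repair scheme for the files. Second, we construct a decreasing sequence of entropy functions by imposing the storage constraints repeatedly on independent copies of the nodes. Third, we average over demands and subsets of sources, which bounds the rate in terms of the entropy that survives in the caches. Finally, we bound this surviving entropy. For linear codes, we replace the last three steps by a rank inequality.

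Section~\ref{sec:model} formulates the problem, and Section~\ref{sec:result} states the results. Section~\ref{sec:ach} gives a scheme that attains the rate of \cite{czgy}, Section~\ref{sec:converse} proves the converse, and Section~\ref{sec:conc} concludes the paper.

\section{Problem Formulation}\label{sec:model}

We use the model of \cite{czgy}, which we describe first informally and then in detail.

\subsection{Problem Overview}

There are $N\ge2$ sources, each connected to one receiver by its own noiseless link. Every source keeps its own file at no cost. In the \emph{prefetching phase}, each source fills an additional cache with a function of all the files. In the \emph{delivery phase}, the receiver announces a linear combination, and each source sends one message computed from its file and its cache. The cost is the total length of the messages for the worst demand.

\subsection{Detailed Problem Description}

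Let $[N]=\{1,\ldots,N\}$. The files $W_1,\ldots,W_N$ are independent and uniform on $\Fq^F$. A code with cache size $M$ is specified as follows.

\emph{Prefetching Phase:} Source $i$ stores a function $Z_i$ of $(W_1,\ldots,W_N)$ that takes at most $q^{MF}$ values. We write $Y_i=(W_i,Z_i)$ for the content of source $i$.

\emph{Delivery Phase:} The receiver announces a demand $\bd\in\Fq^N$. Source $i$ sends a function $X_{i,\bd}$ of $Y_i$, with values in a set of size $q^{FR_i(\bd)}$. For every realization of the files, the receiver must recover $\sum_i d_iW_i$ from $(X_{1,\bd},\ldots,X_{N,\bd})$. The rate of the code is
\begin{align}
R=\max_{\bd\in\Fq^N}\sum_{i=1}^N R_i(\bd).
\end{align}
The code is \emph{linear} if the caching functions and, for each $\bd$, the encoding functions are $\Fq$-linear.

\begin{defi}
For a fixed field $\Fq$, the optimal rate $R^*(N,M)$ is the infimum of $R$ over all file lengths $F$ and all codes with cache size $M$. The optimal linear rate $R^*_{\mathrm L}(N,M)$ is the same infimum over linear codes.
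\end{defi}

Throughout the paper, entropies and $\log$ are taken to base $q^F$, so that one file has entropy 1, and $\ln$ is the natural logarithm. For $A\subseteq[N]$ we write $Y_A=(Y_i)_{i\in A}$ and $A^c=[N]\setminus A$. The $i$th unit vector is $\be_i$.

\section{Main Result and its Implications}\label{sec:result}

For $x>0$, define
\begin{align}
\rho(x)=\max_{t\in\{0,1,2,\ldots\}}\big\{2t+1-t(t+1)x\big\}.
\end{align}
This is the piecewise linear function through the points $(1/t,t)$, with $\rho(x)=1$ for $x\ge1$. On $[\frac1{t+1},\frac1t]$ we have $\rho(x)-1/x=(1-tx)((t+1)x-1)/x$. The two factors in the numerator are nonnegative and add up to $x$, so
\begin{align}\label{eq:rho}
\frac1x\le\rho(x)\le\frac1x+\frac x4,\qquad 0<x\le1.
\end{align}
For $M\ge1$ the optimal rate is 1 \cite{czgy}, so we assume $0<M\le1$.

\begin{theo}\label{thm:main}
For every finite field and every $M\in(0,1]$,
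\begin{align}\label{eq:main}
\rho(M)-\delta(M)\le\liminf_{N\to\infty}R^*(N,M)\le\limsup_{N\to\infty}R^*(N,M)\le\rho(M),
\end{align}
where $\delta(M)=\min\big\{17\sqrt M,\ \ln4-1+\frac M2\big\}$. Moreover,
\begin{align}\label{eq:mainlin}
\lim_{N\to\infty}R^*_{\mathrm L}(N,M)=\rho(M).
\end{align}
\end{theo}

Our proof also gives explicit bounds for finite systems.

\begin{theo}\label{thm:finite}
For every finite field, $N\ge2$, $M\in(0,1]$ and integer $r\ge1$,
\begin{align}
R^*(N,M)&\ge\frac{2r(N-1)-r(r-1)(NM+1)-2N\ln(1+rM)}{N+2r-1},\label{eq:finite}\\
R^*_{\mathrm L}(N,M)&\ge\frac{(2r+1)N-r(r+1)(NM+1)-(r+1)}{N+2r}.\label{eq:finitelin}
\end{align}
\end{theo}

These results have the following implications.

\begin{enumerate}
\item (\textit{Removal of the factor of 4}) The bounds of \cite{czgy} are
\begin{align}\label{eq:old}
\max_{m\in[N]}\frac N{m^2}\big(m-(N-m)M\big)\le R^*(N,M)\le\rho\Big(M+\frac1N\Big).
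\end{align}
The left-hand side is at most $(1+M)^2/(4M)$. Taking $r=\lfloor1/M\rfloor$ in \eqref{eq:finite} shows that $MR^*(N,M)\to1$ whenever $M\to0$ and $NM\to\infty$. Hence the upper bound is the asymptotically correct one throughout the range $1/N\ll M\ll1$.

\item (\textit{Vanishing additive gap}) As $M\to0$ the rate grows without bound, while the gap $\delta(M)$ tends to zero.

\item (\textit{Exact tradeoff for linear codes}) By \eqref{eq:mainlin}, every corner point $(1/t,t)$, and memory-sharing between adjacent corner points, is optimal among linear codes as $N\to\infty$. The limit does not depend on the field.

\item (\textit{Role of the aggregate cache size}) The condition $NM\to\infty$ in the first item cannot be dropped. For $q=2$ and $M=1/(2N-1)$, the optimal rate is about $N/2$ \cite{czgy}, whereas $\rho(M+1/N)$ is about $2N/3$.
\end{enumerate}

\begin{remk}
For nonlinear codes and a fixed $M<1$, we do not determine the limit exactly. Theorem~\ref{thm:main} leaves open an improvement of at most $\delta(M)$ files over linear codes.
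\end{remk}

\begin{ex}
Consider $N=10^4$ sources, each with a cache of $5\%$ of a file. The bounds \eqref{eq:old} place the optimal rate between about $5.5$ and $19.97$ files. By Theorem~\ref{thm:finite}, every code needs more than $19.49$ files ($r=20$), and every linear code needs more than $19.88$ files ($r=19$).\hfill\qed
\end{ex}

\section{Achievable Scheme}\label{sec:ach}

The upper bound in \eqref{eq:old} is due to \cite{czgy}. To keep the paper self-contained, we give a short linear scheme that attains it. The sources cache the coded sums that are transmitted in \cite{mn}. We begin with an example.

\subsection{Description of the Achievable Scheme via an Example}

Let $N=3$ and $F=6$. Split each file $W_j$ into three subfiles $W_{j,12},W_{j,13},W_{j,23}\in\Fq^2$.

\emph{Prefetching Phase:} Let $P=(P',P'')=W_{1,23}+W_{2,13}+W_{3,12}$. The three sources store $P'$, $P''$ and $P'+P''$, respectively, so that $M=1/6$.

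\emph{Delivery Phase:} The part of the demanded function with index $12$ can be written as
\begin{align*}
\sum_{j=1}^3d_jW_{j,12}=\big[d_1W_{1,12}-d_3W_{1,23}+d_3(P',0)\big]+\big[d_2W_{2,12}-d_3W_{2,13}+d_3(0,P'')\big].
\end{align*}
Source 1 sends the first bracket and source 2 sends the second. The cached sum supplies the subfile of source 3, and each active source cancels the unwanted subfile of its own that comes with it. The other two parts are delivered in the same way, for a total of 12 symbols. Hence $R=2$.

\subsection{Description of the General Achievable Scheme}

Fix $t\in[N]$ and let $F=t\binom Nt$. Split $W_j$ into subfiles $W_{j,\mathcal T}\in\Fq^t$, indexed by the sets $\mathcal T\subseteq[N]$ of size $t$.

\subsubsection{Prefetching Phase}
For each $\mathcal S\subseteq[N]$ of size $t+1$, let $P_{\mathcal S}=\sum_{j\in\mathcal S}W_{j,\mathcal S\setminus\{j\}}$. The $t$ entries of $P_{\mathcal S}$ and their sum are stored at the $t+1$ sources in $\mathcal S$, one symbol at each. Thus $P_{\mathcal S}$ is a linear function of the symbols stored at any $t$ of these sources.

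\subsubsection{Delivery Phase}
For each $\mathcal T$ of size $t$, we have
\begin{align}\label{eq:delivery}
\sum_{j=1}^Nd_jW_{j,\mathcal T}=\sum_{k\notin\mathcal T}d_kP_{\mathcal T\cup\{k\}}+\sum_{j\in\mathcal T}\Big(d_jW_{j,\mathcal T}-\sum_{k\notin\mathcal T}d_kW_{j,(\mathcal T\cup\{k\})\setminus\{j\}}\Big).
\end{align}
The right-hand side is a linear function of $Y_{\mathcal T}$. It is therefore a sum of $t$ vectors in $\Fq^t$, one computable at each source in $\mathcal T$. These sources send their vectors, and the receiver adds them.

\subsection{Analysis of the Rate of the Achievable Scheme}

Each source caches $\binom{N-1}t$ symbols, so $M=1/t-1/N$. The receiver downloads $t^2\binom Nt$ symbols, so $R=t$. Memory-sharing between these points gives
\begin{align}\label{eq:upper}
R^*(N,M)\le R^*_{\mathrm L}(N,M)\le\rho(M+1/N)\le\rho(M),
\end{align}
which proves the upper bounds in Theorem~\ref{thm:main}.

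\begin{remk}\label{rem:receiver}
The sums $P_{\mathcal S}$ have a total size of $\frac{N-t}{t+1}$ files. If an aggregate cache of size $NM$ with $M=\frac1{t+1}$ were located at the receiver, then \eqref{eq:delivery} would achieve the rate $t=\rho(M)-1$. A converse with a gap below one file must therefore use the fact that the caches are at the sources.
\end{remk}

\section{Converse}\label{sec:converse}

Fix a code with cache size $M$ and rate $R$, and an integer $r\ge1$. Let $\bar R_i$ be the average of $R_i(\bd)$ over $\bd\in\Fq^N$, so that $\sum_i\bar R_i\le R$. The first four subsections carry out the four steps for general codes, and the last subsection treats linear codes.

\subsection{Conversion to a Repair Problem}\label{sec:repair}

For $\bd\in\Fq^N$, let $\mathcal K_{\bd}$ be the subspace of all file tuples with $\sum_id_iW_i=0$. The code is correct for every realization of the files, so we may apply it to files drawn from this subspace.

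\begin{lem}\label{lem:repair}
Let the files be uniform on $\mathcal K_{\bd}$, and let $S_{ij}=X_{i,\bd+\be_j}$. Then $S_{ij}$ is a function of $Y_i$, and $W_j$ is a function of $(S_{1j},\ldots,S_{Nj})$. Moreover, for all $A\subseteq[N]$,
\begin{align}\label{eq:gamma}
H(W_A)\ge|A|-1,\qquad \Gamma\triangleq\sum_{i=1}^NH(Y_i)-H(Y_{[N]})\le NM+1.
\end{align}
For all $i$ and $j$, the average of $H(S_{ij})$ over $\bd\in\Fq^N$ is at most $\bar R_i$.
\end{lem}

\begin{proof}
On $\mathcal K_{\bd}$, the function requested by the demand $\bd+\be_j$ equals $W_j$. Since $H(W_{[N]})\ge N-1$, $H(W_i)\le1$ and $H(Y_i)\le1+M$, we obtain \eqref{eq:gamma}. Finally, $H(S_{ij})\le R_i(\bd+\be_j)$, and $\bd+\be_j$ is uniform when $\bd$ is uniform.
\end{proof}

\subsection{Imposing the Storage Constraints in Layers}

We next take many independent copies of each source and couple them in successive layers. Each layer reveals at most $\Gamma$ units of information per copy of the system. In the following lemma, $h_s$ is the entropy per copy that remains after $s$ layers. By a \emph{limit entropy function} we mean a pointwise limit of positive multiples of (conditional) entropy functions. Such a function obeys the chain rule, its conditional entropies are nonnegative, and conditioning does not increase them.

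\begin{lem}\label{lem:layers}
In the setting of Lemma~\ref{lem:repair}, there exist limit entropy functions $h_0,\ldots,h_r$ on the variables $\{W_i,Z_i\}_{i\in[N]}$ such that every conditional entropy $h_s(\cdot\mid\cdot)$ is nonincreasing in $s$, $h_0(W_i)\le1$, $h_0(Z_i)\le M$, and
\begin{align}
h_s(Y_A\mid Y_{A^c})&\ge\sum_{i\in A}H(Y_i)-s\Gamma,&&A\subseteq[N],\label{eq:h1}\\
\sum_{s=1}^rh_s(W_j\mid Y_{A^c})&\le rH(S_{jj})+\sum_{i\in A\setminus\{j\}}H(S_{ij}),&&j\in A\subseteq[N],\label{eq:h2}\\
\sum_{s=n+1}^rh_s(Z_C\mid W_C)&\le h_n(W_{C^c}\mid Y_C),&&\emptyset\ne C\subseteq[N],\ 0\le n<r.\label{eq:h3}
\end{align}
\end{lem}

\begin{proof}
See Appendix~\ref{apx:layers}.
\end{proof}

Inequality \eqref{eq:h2} comes from the repair of file $j$, and \eqref{eq:h3} comes from the fact that the files determine the caches.

\begin{remk}
When the $Z_i$ and the $S_{jj}$ are constant, \eqref{eq:h1}, \eqref{eq:h2} and the chain rule yield the $(k+1,k,k)$ exact-repair bound, which is the theorem of Tian \cite{tian}. Our task below is to control the additional terms contributed by the caches.
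\end{remk}

\subsection{Averaging over Demands and Subsets of Sources}

Let $\bd$ be uniform on $\Fq^N$, and let $h_s$ be the corresponding functions from Lemma~\ref{lem:layers}. For $k\in[N]$, independently choose a uniform set $A\subseteq[N]$ of size $k$ and a uniform element $j\in A$. Define $g_s(0)=0$ and
\begin{align*}
g_s(k)=\E\,h_s(Y_A\mid Y_{A^c}),\qquad a_s(k)=\E\,h_s(W_j\mid Y_{A^c}),\qquad z_s(k)=\E\,h_s(Z_j\mid W_j,Y_{A^c}).
\end{align*}
These quantities are nonnegative and nonincreasing in $s$, and $z_s(k)\le M$. The entropy surviving in the caches is measured by $\zeta(k)\triangleq\sum_{s=1}^rz_s(k)$.

\begin{lem}\label{lem:avg}
For $k\in[N]$, $s\in[r]$ and $0\le n<r$, we have
\begin{align}
g_s(k)&\ge k-1-s(NM+1),\label{eq:glow}\\
\sum_{s=1}^rg_s(k)&\le\frac RN\Big(rk+\frac{k(k-1)}2\Big)+\sum_{l=1}^k\zeta(l),\label{eq:gup}\\
\sum_{s=n+1}^rz_s(k)&\le\frac{\min\{k-1,\ g_n(k-1)\}}{N-k+1}.\label{eq:ztail}
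\end{align}
Moreover,
\begin{align}\label{eq:master}
(N+2r-1)R\ge2r(N-1)-r(r-1)(NM+1)-2\sum_{k=1}^N\zeta(k).
\end{align}
\end{lem}

\begin{proof}
Inequality \eqref{eq:glow} follows from \eqref{eq:h1} and \eqref{eq:gamma}. The chain rule gives
\begin{align*}
g_s(k)=g_s(k-1)+a_s(k)+z_s(k).
\end{align*}
By \eqref{eq:h2} and the last claim of Lemma~\ref{lem:repair}, $\sum_{s=1}^ra_s(k)\le(r+k-1)R/N$. Summing these increments gives \eqref{eq:gup}.

For \eqref{eq:ztail}, let $C=A^c\cup\{j\}$. Then $C$ is a uniform set of size $N-k+1$, and $j$ is uniform in $C$. For each fixed $C$,
\begin{align*}
\sum_{j\in C}h_s(Z_j\mid W_C,Z_{C\setminus\{j\}})\le h_s(Z_C\mid W_C).
\end{align*}
Hence $(N-k+1)z_s(k)\le\E\,h_s(Z_C\mid W_C)$. We now apply \eqref{eq:h3}, noting that $h_n(W_{C^c}\mid Y_C)$ is at most both $k-1$ and $h_n(Y_{C^c}\mid Y_C)$.

Finally, \eqref{eq:h1} with $A=[N]$ reads $h_s(Y_{[N]})\ge H(Y_{[N]})-(s-1)\Gamma$. Thus $g_s(N)\ge N-1-(s-1)(NM+1)$. Substituting this into \eqref{eq:gup} with $k=N$ gives \eqref{eq:master}.
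\end{proof}

\subsection{Upper Bound on the Entropy Surviving in the Caches}

It remains to bound the last term of \eqref{eq:master}. The next lemma gives two estimates. The second one uses the fact that, for a nearly optimal code, \eqref{eq:glow} and \eqref{eq:gup} almost meet. This forces $g_s(k)$ to be small once $s$ exceeds $k/(NM)$, and then \eqref{eq:ztail} shows that the later layers contribute little to $\zeta$.

\begin{lem}\label{lem:cache}
We have
\begin{align}\label{eq:cache1}
\sum_{k=1}^N\zeta(k)\le N\ln(1+rM).
\end{align}
If $r=\lfloor1/M\rfloor$ and $R\le1/M+3/2$, then also
\begin{align}\label{eq:cache2}
\sum_{k=1}^N\zeta(k)\le N\Big(\frac12+M+6\sqrt M\Big)+\frac6{M^2}.
\end{align}
\end{lem}

\begin{proof}
See Appendix~\ref{apx:cache}.
\end{proof}

Combining \eqref{eq:master} and \eqref{eq:cache1} proves \eqref{eq:finite}. Let $R_\infty=\liminf_{N\to\infty}R^*(N,M)$. We establish the two terms of $\delta(M)$ separately.
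\begin{itemize}
\item By \eqref{eq:finite}, $R_\infty\ge2r-r(r-1)M-2\ln(1+rM)$ for every $r\ge1$. Choose $t\ge1$ with $\frac1{t+1}\le M\le\frac1t$. Taking $r=t$ and $r=t+1$, and using $2\ln(1+x)\le\ln4+x-1$, we obtain
\begin{align*}
\rho(M)-R_\infty&\le1-2tM+2\ln(1+tM)\le\ln4-1+(1-tM),\\
\rho(M)-R_\infty&\le2\ln(1+(t+1)M)-1\le\ln4-1+((t+1)M-1).
\end{align*}
The average of these two bounds is $\ln4-1+M/2$.

\item By \eqref{eq:upper} and \eqref{eq:rho}, it suffices to consider codes with $R\le1/M+3/2$. Let $r=\lfloor1/M\rfloor$. Then \eqref{eq:master} and \eqref{eq:cache2} give
\begin{align*}
R_\infty\ge(2r-r^2M)+rM-1-2M-12\sqrt M\ge\frac1M-4M-12\sqrt M,
\end{align*}
because $2r-r^2M=\frac1M-M(\frac1M-r)^2\ge\frac1M-M$ and $rM\ge1-M$. By \eqref{eq:rho}, $R_\infty\ge\rho(M)-17\sqrt M$.
\end{itemize}
This completes the proof of \eqref{eq:main}.

\subsection{Exact Lower Bound for Linear Codes}

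For linear codes, we use the following rank inequality.

\begin{lem}\label{lem:rank}
Let $U_1,\ldots,U_N$ be subspaces of a vector space $\mathcal X$ of finite dimension $D$. For $i\in[N]$, let $A_i$ and $P_i$ be linear maps defined on $\mathcal X$ such that $A_i$ is injective on $U_i$ and $U_i+\ker A_i\subseteq\ker P_i$. Let $D_0=\dim\bigcap_i\ker P_i$. Then, for every integer $r\ge1$,
\begin{align}\label{eq:rank}
\sum_{i\ne j}\dim A_iU_j\ge(2r+1)\sum_{j=1}^N\dim U_j-r(r+1)D-(r+1)D_0.
\end{align}
\end{lem}

\begin{proof}
See Appendix~\ref{apx:rank}.
\end{proof}

Suppose that the code is linear, with $Z_i\in\Fq^{m_i}$ and $m_i\le MF$, and fix $\bd$. Let $\mathcal Y_i$ be the space of linear forms on $\Fq^F\times\Fq^{m_i}$, and consider the space of parity checks
\begin{align*}
\mathcal X=\Big\{(y_1,\ldots,y_N)\in\mathcal Y_1\times\cdots\times\mathcal Y_N:\ \sum_iy_i(W_i,Z_i)=0\text{ on }\mathcal K_{\bd}\Big\}.
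\end{align*}
Let $A_i$ map a check to $y_i$, and let $P_i$ map it to the coefficients of $Z_i$ in $y_i$. The file symbols span all linear forms on $\mathcal K_{\bd}$, and $\dim\mathcal K_{\bd}\ge(N-1)F$. Hence $D\le(NM+1)F$. A check that is annihilated by all $P_i$ is a form in the files alone that vanishes on $\mathcal K_{\bd}$, so $D_0\le F$.

Let $\mathcal S_{ij}\subseteq\mathcal Y_i$ be spanned by the forms that source $i$ sends for the demand $\bd+\be_j$. Then $\dim\mathcal S_{ij}\le FR_i(\bd+\be_j)$. A linear form that is determined by other linear forms lies in their span. Therefore, for each linear form $\phi$ on $\Fq^F$, there exist $y_i^\phi\in\mathcal S_{ij}$ such that
\begin{align*}
\sum_iy_i^\phi(W_i,Z_i)-\phi(W_j)=0\quad\text{on }\mathcal K_{\bd},
\end{align*}
and we may choose them to depend linearly on $\phi$. Let $U_j\subseteq\mathcal X$ consist of these checks for those $\phi$ with $y_j^\phi=0$. The $j$th component of such a check is $(-\phi,0)$. Hence $A_j$ is injective on $U_j$ and $P_jU_j=0$, and
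\begin{align*}
\dim U_j\ge F\big(1-R_j(\bd+\be_j)\big),\qquad\dim A_iU_j\le FR_i(\bd+\be_j)\quad(i\ne j).
\end{align*}
Applying Lemma~\ref{lem:rank}, dividing by $F$ and averaging over $\bd$, we obtain
\begin{align*}
(N-1)R\ge(2r+1)(N-R)-r(r+1)(NM+1)-(r+1),
\end{align*}
which is \eqref{eq:finitelin}. Letting $N\to\infty$ and maximizing over $r$ gives $\liminf_NR^*_{\mathrm L}(N,M)\ge\rho(M)$. Together with \eqref{eq:upper}, this proves \eqref{eq:mainlin} and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:finite}.

\section{Concluding Remarks and Future Directions}\label{sec:conc}

We studied the download needed to compute an arbitrary linear combination of the files of many sources with caches of size $M$. We showed that it is $1/M+O(\sqrt M)$ for arbitrary codes and exactly $\rho(M)$ for linear codes, in the limit of many sources. Both converses view the computation code as a repair scheme, and both account for the extra file of download that is paid because the caches are at the sources.

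Two questions remain. The first is whether $\delta(M)$ can be replaced by zero, which would follow from an entropic version of Lemma~\ref{lem:rank}. The second is the exact tradeoff for finite $N$, in particular when the aggregate cache size $NM$ stays bounded. In that regime, the binary codes of \cite{czgy} show that $\rho(M+1/N)$ is not always optimal.

\appendices

\section{Proof of Lemma~\ref{lem:layers}}\label{apx:layers}

We use permutations acting on type classes, as in the work of Chan and Yeung \cite{cy}, and a pattern of shifts similar to the monomial construction of Cadambe and Jafar \cite{cj}.

\emph{Step 1: Alignments.} The tuple $Y_{[N]}$ is uniform on a finite set $\Omega$. Let $\nu>r$ be a multiple of $|\Omega|$. Let $\mathcal B$ be the set of $N\times\nu$ arrays whose columns list each element of $\Omega$ exactly $\nu/|\Omega|$ times, and let $\mathcal B_i$ be the set of their $i$th rows. These sets are type classes, so
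\begin{align*}
\log|\mathcal B|=\nu H(Y_{[N]})+o(\nu),\qquad\log|\mathcal B_i|=\nu H(Y_i)+o(\nu).
\end{align*}
If $V$ is a function of $Y_i$, then applying this function entrywise maps $\mathcal B_i$ into a single type class. The result therefore has entropy at most $\nu H(V)$.

An \emph{alignment} of $(y_1,\ldots,y_N)\in\prod_i\mathcal B_i$ is an $N$-tuple of permutations of $[\nu]$ which, applied to the respective rows $y_i$, produces an array in $\mathcal B$. Each $\mathcal B_i$ is a single orbit under permutations. Hence, whatever the rows are, exactly $|\mathcal B|\prod_i(\nu!/|\mathcal B_i|)$ of the $(\nu!)^N$ tuples are alignments. For random rows, a uniformly chosen alignment $\Pi$ thus satisfies
\begin{align}\label{eq:cost}
H(\Pi)-H(\Pi\mid y_1,\ldots,y_N)\le\sum_i\log|\mathcal B_i|-\log|\mathcal B|=\nu\Gamma+o(\nu).
\end{align}

\emph{Step 2: The layers.} Let $G=(\mathbb Z/\nu\mathbb Z)^N$. For $i\in[N]$ and $x\in G$, let the rows $\mathbf Y_i(x)$ be independent and uniform on $\mathcal B_i$. Entrywise application of the corresponding functions defines $\mathbf W_i(x)$, $\mathbf Z_i(x)$ and $\mathbf S_{ij}(x)$. For $s\in[r]$ and $x\in G$, let $\Pi_s(x)$ be a uniform alignment of
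\begin{align*}
\big(\mathbf Y_1(x+s\be_1),\ldots,\mathbf Y_N(x+s\be_N)\big).
\end{align*}
All alignments are chosen independently given the rows. We omit $x$ to denote the collection over all of $G$, and write $\Pi_{\le s}=(\Pi_1,\ldots,\Pi_s)$. The joint distribution is invariant under translations of $G$.

For a collection $V$ of the variables $W_i,Z_i$, with boldface counterpart $\mathbf V$, define
\begin{align*}
h_s(V)=\lim_{\nu\to\infty}\nu^{-N-1}H(\mathbf V\mid\Pi_{\le s}).
\end{align*}
The limit is taken along a subsequence on which these finitely many bounded quantities converge. Monotonicity in $s$ and the bounds on $h_0$ are immediate. By \eqref{eq:cost} and the conditional independence of the alignments,
\begin{align*}
I(\mathbf Y_{[N]};\Pi_{\le s})\le s\nu^N\big(\nu\Gamma+o(\nu)\big).
\end{align*}
The rows are independent, so $H(\mathbf Y_A\mid\mathbf Y_{A^c},\Pi_{\le s})\ge H(\mathbf Y_A)-I(\mathbf Y_{[N]};\Pi_{\le s})$. This proves \eqref{eq:h1}.

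\emph{Step 3: An inequality for slices.} Let $J\subseteq[N]$ be nonempty. Let $V$, $S$ and $K$ be collections of variables, each member of which is a function of a single $Y_i$. We require $i\in J$ for the members of $V$ and $i\notin J$ for the members of $S$. Suppose that $V$ is a function of $(S,K)$ on $\Omega$.

For $c\in\mathbb Z/\nu\mathbb Z$, \emph{slice} $c$ is the set $\{x\in G:\sum_{i\in J}x_i=c\}$. We denote restriction to this slice by $[c]$, and restriction to slices $a,\ldots,b$ by $[a:b]$. If $x$ is in slice 0, then $x+s\be_i$ is in slice 0 for $i\notin J$ and in slice $s$ for $i\in J$. Given $\Pi_s(x)$, we can arrange the rows of $\mathbf S$ and $\mathbf K$ into columns that come from $\Omega$, compute $V$ in each column, and undo the permutations. Doing so for all $x$ in slice 0 shows that
\begin{align}\label{eq:decode}
\mathbf V[s]\text{ is a function of }(\mathbf S[0],\mathbf K,\Pi_s[0]).
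\end{align}
Define
\begin{align*}
\lambda_s&=H\big(\mathbf S[0]\mid\mathbf K,\mathbf V[1:s],\Pi_{\le s}[0]\big),&0\le s\le r,\\
\mu_s&=H\big(\mathbf V[s]\mid\mathbf K,\mathbf V[1:s-1],\Pi_{\le s}[0]\big),&1\le s\le r.
\end{align*}
Adding $\Pi_s[0]$ to the conditioning in $\lambda_{s-1}$ and using \eqref{eq:decode}, we get
\begin{align}\label{eq:telescope}
\lambda_{s-1}-\lambda_s\ge I\big(\mathbf S[0];\mathbf V[s]\mid\mathbf K,\mathbf V[1:s-1],\Pi_{\le s}[0]\big)=\mu_s.
\end{align}
On the other hand,
\begin{align*}
H(\mathbf V\mid\mathbf K,\Pi_{\le s})=\sum_{c=1}^{\nu}H\big(\mathbf V[c]\mid\mathbf K,\mathbf V[1:c-1],\Pi_{\le s}\big).
\end{align*}
Each term with $c<s$ is $O(\nu^N)$. Each term with $c\ge s$ is at most
\begin{align*}
H\big(\mathbf V[c]\mid\mathbf K,\mathbf V[c-s+1:c-1],\Pi_{\le s}[c-s]\big),
\end{align*}
which equals $\mu_s$ by translation invariance. Summing over $s$ and using \eqref{eq:telescope} gives
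\begin{align}\label{eq:slice}
\sum_{s=n+1}^rH(\mathbf V\mid\mathbf K,\Pi_{\le s})\le\nu\lambda_n+O(\nu^N),\qquad0\le n<r.
\end{align}

\emph{Step 4: The files.} Take $J=\{j\}$, $V=W_j$, $S=(S_{ij})_{i\in A\setminus\{j\}}$, $K=(S_{jj},Y_{A^c})$ and $n=0$. By Lemma~\ref{lem:repair}, $V$ is a function of $(S,K)$. We have
\begin{align*}
\nu\lambda_0\le\nu H(\mathbf S[0])\le\nu^{N+1}\sum_{i\in A\setminus\{j\}}H(S_{ij}).
\end{align*}
Removing $\mathbf S_{jj}$ from the conditioning increases each of the $r$ terms on the left of \eqref{eq:slice} by at most $\nu^{N+1}H(S_{jj})$. Dividing by $\nu^{N+1}$ and passing to the limit proves \eqref{eq:h2}.

\emph{Step 5: The caches.} Take $J=C$, $V=Z_C$, $S=W_{C^c}$ and $K=W_C$. The files determine the caches, so \eqref{eq:slice} applies. The triple $(\mathbf Y_{C^c}[0],\Pi_{\le n}[0],\mathbf Y_C[1:n])$ is independent of the remaining slices of $\mathbf Y_C$. Hence
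\begin{align*}
\lambda_n=H\big(\mathbf W_{C^c}[0]\mid\mathbf Y_C,\Pi_{\le n}[0]\big).
\end{align*}
Given $\mathbf Y_C$, the pairs $(\mathbf Y_{C^c}[c],\Pi_{\le n}[c])$ are independent over $c$. By translation invariance, it follows that $\nu\lambda_n=H(\mathbf W_{C^c}\mid\mathbf Y_C,\Pi_{\le n})$. Dividing \eqref{eq:slice} by $\nu^{N+1}$ and passing to the limit proves \eqref{eq:h3}.\hfill\qed

\section{Proof of Lemma~\ref{lem:cache}}\label{apx:cache}

By $z_s(k)\le M$ and \eqref{eq:ztail} with $n=0$, we have $\zeta(k)\le\min\{rM,\frac N{N-k+1}-1\}$. The function $\min\{rM,1/v-1\}$ is nonincreasing in $v$, so
\begin{align*}
\sum_{k=1}^N\zeta(k)\le N\int_0^1\min\Big\{rM,\frac1v-1\Big\}\,dv=N\ln(1+rM).
\end{align*}
This proves \eqref{eq:cache1}.

Now let $r=\lfloor1/M\rfloor$ and $R\le1/M+3/2$. Fix $k\in\{0,\ldots,N-1\}$, and put
\begin{align*}
p=\frac kN,\qquad u=\frac pM,\qquad\Delta=\frac3{2\sqrt{M(1-p)}},\qquad n=\lceil u+\Delta\rceil,\qquad c=rR+r(r+1).
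\end{align*}
Note that $c\le9/(2M^2)$. We claim that
\begin{align}\label{eq:gn}
\Delta\,g_n(k)\le\frac94N+c\qquad\text{if }n<r.
\end{align}
This is clear for $k=0$, so let $k\ge1$. Since $\zeta(l)\le rM\le1$, inequality \eqref{eq:gup} gives
\begin{align}\label{eq:sumup}
\sum_{s=1}^rg_s(k)\le rR+N\Big(\frac{Rp^2}2+p\Big).
\end{align}
For $1\le s<u$, inequality \eqref{eq:glow} reads $g_s(k)\ge NM(u-s)-(s+1)$, and we have $\sum_{1\le s<u}(u-s)\ge u(u-1)/2$. There are also at least $\Delta$ integers $s$ with $u\le s\le n$, and each of them satisfies $g_s(k)\ge g_n(k)$. Hence
\begin{align}\label{eq:sumlow}
\sum_{s=1}^rg_s(k)\ge N\Big(\frac{p^2}{2M}-\frac p2\Big)-r(r+1)+\Delta\,g_n(k).
\end{align}
Comparing \eqref{eq:sumup} and \eqref{eq:sumlow} proves \eqref{eq:gn}, because $(R-1/M)p^2/2+3p/2\le9/4$.

If $n\ge r$, then $\zeta(k+1)\le nM$. If $n<r$, then \eqref{eq:ztail} gives $\zeta(k+1)\le nM+g_n(k)/(N-k)$. Since $nM\le p+M+M\Delta$, in both cases
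\begin{align*}
\zeta(k+1)\le p+M+M\Delta+\frac{9/4+c/N}{\Delta(1-p)}=p+M+\Big(3+\frac{2c}{3N}\Big)\sqrt{\frac M{1-p}}.
\end{align*}
Over $k=0,\ldots,N-1$, the values of $p$ add up to at most $N/2$, and the values of $(1-p)^{-1/2}$ add up to at most $2N$. Therefore
\begin{align*}
\sum_{k=1}^N\zeta(k)\le N\Big(\frac12+M+6\sqrt M\Big)+\frac{4c}3\sqrt M,
\end{align*}
which implies \eqref{eq:cache2}.\hfill\qed

\section{Proof of Lemma~\ref{lem:rank}}\label{apx:rank}

Extending scalars preserves the hypotheses and all dimensions, so we may assume that the field is algebraically closed. We use Grothendieck's splitting theorem \cite{groth,hm}: every vector bundle on the projective line is isomorphic to a direct sum of line bundles $\mathcal O(b)$ with integer degrees $b$. Recall also that there is no nonzero map $\mathcal O(b)\to\mathcal O(b')$ when $b>b'$.

Choose distinct finite points $x_1,\ldots,x_N$. Let $\mathcal E$ be the bundle whose local sections are the $\mathcal X$-valued rational functions that are regular except for at most a simple pole at each $x_j$, with residue in $U_j$. It has rank $D$ and degree $\sum_j\dim U_j$. It contains the trivial bundle $\mathcal X\otimes\mathcal O$, which has the same rank, so its splitting degrees are nonnegative. Thus
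\begin{align}\label{eq:split}
\mathcal E\cong\bigoplus_{m=1}^D\mathcal O(b_m),\qquad b_m\ge0,\qquad\sum_mb_m=\sum_j\dim U_j.
\end{align}
For $s\ge1$, let $\mathcal E^s$ be the sum of the summands of degree at least $s$. Define $\mathcal E_i$ and $\mathcal E_i^s$ in the same way from the space $A_i\mathcal X$ and its subspaces $A_iU_1,\ldots,A_iU_N$. Then
\begin{align}\label{eq:degree}
\sum_{j=1}^N\dim A_iU_j=\deg\mathcal E_i=\sum_{s\ge1}\rank\mathcal E_i^s.
\end{align}
The map $A_i$ induces a map $\mathcal E\to\mathcal E_i$. By the fact recalled above, it sends $\mathcal E^s$ into $\mathcal E_i^s$.

Fix $s\ge1$, and let $\mathcal F=\mathcal E^s\cap(\mathcal X\otimes\mathcal O)$. It has the same rank as $\mathcal E^s$. The quotient $(\mathcal X\otimes\mathcal O)/\mathcal F$ embeds in $\mathcal E/\mathcal E^s$ and is therefore torsion-free. Hence $\mathcal F$ is a subbundle of the trivial bundle, and $\mathcal F\cong\bigoplus_l\mathcal O(-c_l)$ with $c_l\ge0$. Put $\gamma=\sum_lc_l=-\deg\mathcal F$, and let $F_i\subseteq\mathcal X$ be the fiber of $\mathcal F$ at $x_i$.

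The generic rank of $A_i$ on $\mathcal F$ is at least its rank on one fiber. Moreover, $P_i$ factors through $A_i$ and vanishes on $U_i$, where $A_i$ is injective. Therefore
\begin{align}\label{eq:fiber}
\rank\mathcal E_i^s\ge\dim A_iF_i\ge\dim(F_i\cap U_i)+\dim P_iF_i.
\end{align}
We bound the two terms on the right separately.

If $e$ is a section of $\mathcal E^s$ near $x_i$, then $(x-x_i)e$ is a section of $\mathcal F$. So the residue of $e$ lies in $F_i\cap U_i$, and it vanishes exactly when $e$ is a section of $\mathcal F$. The quotient $\mathcal E^s/\mathcal F$ is supported on the points $x_i$, and its length is $\deg\mathcal E^s-\deg\mathcal F$. Hence
\begin{align}\label{eq:files}
\sum_i\dim(F_i\cap U_i)\ge\deg\mathcal E^s+\gamma.
\end{align}

The inclusion of $\mathcal F$ in the trivial bundle is given by $\mathcal X$-valued polynomials $v_l(x)$ of degrees at most $c_l$, whose values at $x_i$ span $F_i$. Consider the polynomial matrix with columns $(P_1v_l(x),\ldots,P_Nv_l(x))$. Its rank $\kappa$ over the field of rational functions is at least $\rank\mathcal E^s-D_0$. Choose a nonzero $\kappa\times\kappa$ minor, and let $\kappa_i$ be the number of its rows that come from the block $P_i$. At $x=x_i$, these rows have rank at most $\dim P_iF_i$. The minor therefore vanishes at $x_i$ to order at least $\kappa_i-\dim P_iF_i$. Since it is a nonzero polynomial of degree at most $\gamma$, we obtain
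\begin{align}\label{eq:caches}
\sum_i\dim P_iF_i\ge\kappa-\gamma\ge\rank\mathcal E^s-D_0-\gamma.
\end{align}

When we add \eqref{eq:files} and \eqref{eq:caches}, the term $\gamma$ cancels, and \eqref{eq:fiber} gives
\begin{align*}
\sum_i\rank\mathcal E_i^s\ge\deg\mathcal E^s+\rank\mathcal E^s-D_0.
\end{align*}
We use this bound for $s\le r+1$. For larger $s$, we use $\sum_i\rank\mathcal E_i^s\ge\deg\mathcal E^s$, which follows from \eqref{eq:fiber} and \eqref{eq:files}. Summing over $s$, applying \eqref{eq:degree}, and subtracting $\sum_i\dim A_iU_i=\sum_mb_m$, we get
\begin{align}\label{eq:sumb}
\sum_{i\ne j}\dim A_iU_j\ge\sum_{m=1}^D\big(b_m^2-b_m+\min\{b_m,r+1\}\big)-(r+1)D_0.
\end{align}
Finally, every integer $b\ge0$ satisfies
\begin{align*}
b^2-b+\min\{b,r+1\}\ge(2r+1)b-r(r+1).
\end{align*}
Indeed, the difference of the two sides is $(b-r)(b-r-1)$ for $b\le r+1$, and $(b-r-1)^2$ for $b\ge r+1$. Substituting this into \eqref{eq:sumb} and using \eqref{eq:split} proves \eqref{eq:rank}.\hfill\qed

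\end{document}
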